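\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{THM}{Theorem}
\newtheorem{LMA}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{CORO}[THM]{Corollary}
\newtheorem{QUES}[THM]{Question}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[A Lee--Yang theorem for random-cluster models]
{A sharp Lee--Yang theorem for Potts and random-cluster models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lee--Yang Theorem locates the zeros of the partition function of an Ising
ferromagnet in a complex field $h$. We consider the same problem for the
ferromagnetic Potts model with a real number $q$ of states. For every
$q\geq 14/5$, on every graph and at every temperature, all zeros satisfy
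$|e^{h}|\leq q-1$, and this is best possible. The case $q=2$ of this statement
is the Lee--Yang Theorem, and we show that it is isolated: for $q\neq 2$ close
to $2$ there are series--parallel graphs with zeros outside the disc of radius
$\max\{1,q-1\}$. For every $q>1$ we determine the optimal radius to within a
factor of $\sqrt{2}$.
\end{abstract}
\maketitle

\section{Introduction.}

Graphs in this paper are finite and may have loops and parallel edges. Each
edge $e$ of a graph $G=(V,E)$ carries a probability $p_e\in[0,1]$. For
$A\subseteq E$, put
$$P(A):=\prod_{e\in A}p_e\prod_{e\notin A}(1-p_e),$$
and let $\mathcal{C}(A)$ be the set of \emph{clusters} of $A$, that is, the
vertex sets of the components of $(V,A)$. Given complex variables
$\z=\{z_v:\ v\in V\}$, write $\z^{C}:=\prod_{v\in C}z_v$. Our subject is the
polynomial
\begin{equation}\label{eq:Z}
Z(G;\z):=\sum_{A\subseteq E}P(A)\prod_{C\in\mathcal{C}(A)}
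\bigl(1+(q-1)\z^{C}\bigr),
\end{equation}
the partition function of the random-cluster model in an external field. We
write $Z(G;z)$ when all the variables are equal to $z$.

If $q$ is a positive integer then this is the ferromagnetic Potts model. Give
a colouring $\sigma:V\to\{0,\ldots,q-1\}$ a factor $e^{J_e}\geq1$ for each
monochromatic edge $e$, and a factor $e^{h_v}$ for each vertex $v$ of colour
$0$. By Wu's extension of the Fortuin--Kasteleyn formula (see \cite{CS}), the
total weight of all colourings is $\exp(\sum_e J_e+\sum_v h_v)\,Z(G;\z)$, where
$p_e=1-e^{-J_e}$ and $z_v=e^{-h_v}$.

For real $q>1$, define the \emph{Lee--Yang radius} $\rho(q)$ to be the largest
number such that $Z(G;\z)\neq0$, for every graph and all edge probabilities,
whenever $|z_v|<\rho(q)$ for all $v$. A connected graph on $n$ vertices with
all $p_e=1$ has $Z(G;z)=1+(q-1)z^n$. Taking $n=1$ and $n\to\infty$ gives
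\begin{equation}\label{eq:upper}
\rho(q)\leq\min\{1,\,1/(q-1)\}.
\end{equation}
The problem of extending the Lee--Yang Theorem to the Potts model can therefore
be put as follows.

\begin{QUES}\label{ques}
For which $q>1$ does equality hold in \eqref{eq:upper}?
\end{QUES}

The classical case is that of the Ising model \cite{LY}.

\begin{THM}[Lee--Yang]\label{thm:LY}
$\rho(2)=1$.
\end{THM}

The original proof uses the symmetry $z\mapsto 1/z$, which is lost when
$q\neq2$. Kim and Creswick \cite{KC1,KC2}, following Glumac and Uzelac
\cite{GU}, computed the zeros for other values of $q$ on chains and on small
lattices. In the variable $e^h$ they found them inside the unit circle for
$1<q<2$, as equality in \eqref{eq:upper} would predict, and outside it for
$q>2$. Chang and Shrock \cite{CS} give zero-free intervals of the real axis for
general graphs. For $0<q<1$ and a common edge weight, a recent preprint
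\cite[Theorem 4.1]{RC} shows that there are no zeros in the unit polydisc. Its
proof writes the partition function as a polymer gas with negative activities,
and these signs are not available when $q>1$.

Our main result answers Question \ref{ques} on a half-line which contains all
the Potts models with three or more states.

\begin{THM}\label{thm:main}
Let $q\geq 14/5$ be real. For every graph $G$ and all edge probabilities,
$Z(G;\z)\neq0$ whenever $|z_v|<1/(q-1)$ for all $v\in V$. Thus
$\rho(q)=1/(q-1)$.
\end{THM}

There is no restriction on the degrees of $G$ or on the strength of the
couplings. Theorems \ref{thm:LY} and \ref{thm:main}, the result of \cite{RC},
and the lattice computations all suggest that equality always holds in
\eqref{eq:upper}. This is false on both sides of the Ising model.

\begin{THM}\label{thm:fail}
There is an $\varepsilon>0$ such that if $0<|q-2|<\varepsilon$ then
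$$\rho(q)\leq1-\varepsilon<\min\{1,\,1/(q-1)\}.$$
The offending zeros occur on series--parallel graphs, in a uniform field, with
all $p_e=1/7$.
\end{THM}

So $\rho$ is discontinuous at $q=2$, and the behaviour seen by Kim and Creswick
for $1<q<2$ does not extend to all graphs. We do not settle Question
\ref{ques} for the remaining values of $q$ between $1$ and $14/5$. For these
we have the following bound, which is always within a factor $\sqrt2$ of
\eqref{eq:upper}.

\begin{PROP}\label{prop:all}
For every $q>1$, $\rho(q)\geq\bigl(1+(q-1)^2\bigr)^{-1/2}$.
\end{PROP}

The basic tool is the contraction of multiaffine polynomials due to Asano
\cite{As} and Ruelle \cite{Ru}, a relative of the Grace--Szeg\"o composition
theorem. When $q$ is an integer it can be applied one colour at a time, as we
explain in Section 4. For other $q$ there are no colours, and identifying two
vertices of a graph is not a contraction of its polynomial. The main step, in
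Section 3, is to bound the difference between these two operations by the
slack in the very inequality that we are proving.

\section{Preliminaries.}

We first collect some facts about polynomials in discs, and then set up the
recursion for \eqref{eq:Z}.

Let $\DD:=\{x\in\CC:\ |x|<1\}$. For $\kappa>0$, call a polynomial
\emph{$\kappa\DD$--nonvanishing} if it is nonzero whenever all its variables
have modulus less than $\kappa$. A polynomial is \emph{multiaffine} if it has
degree at most one in each variable.

\begin{LMA}[Asano, Ruelle]\label{lem:asano}
Let $M$ be a multiaffine $\DD$--nonvanishing polynomial in $x_1,\ldots,x_m$.\\
\textup{(a)}\ The coefficient of $x_1\cdots x_m$ has modulus at most
$|M(0,\ldots,0)|$.\\
\textup{(b)}\ If $M=M_0+M_1x_1+M_2x_2+M_{12}x_1x_2$, with coefficients that are
polynomials in $x_3,\ldots,x_m$, then the \emph{contraction} $M_0+M_{12}x_1$ is
$\DD$--nonvanishing.
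\end{LMA}
\begin{proof}
If the coefficient in (a) is nonzero, then $M(x,\ldots,x)$ has degree $m$ and
the product of its zeros has modulus at least $1$. This gives (a). For (b), fix
$x_3,\ldots,x_m\in\DD$. Then $M_0\neq0$, and $|M_{12}|\leq|M_0|$ by (a).
\end{proof}

In the next three lemmas, $p\in[0,1]$ and $t=1-p$.

\begin{LMA}\label{lem:comp}
Let $a,b,r\in\CC$ with $|r|\leq1$, and suppose that $|a+bx|\leq|1+rx|$ for all
$x\in\DD$. Then $|ta+bx|\leq|1+trx|$ for all $x\in\DD$.
\end{LMA}
\begin{proof}
By hypothesis, $1+rx+y(a+bx)$ is $\DD$--nonvanishing. So is $1+tx'+y'(t+x')$,
because
$$|1+tx'|^2-|t+x'|^2=(1-t^2)(1-|x'|^2).$$
Multiply these polynomials, contract $x$ with $x'$, and contract $y$ with $y'$.
The result is their coefficientwise product $1+trx+y(ta+bx)$, which is
$\DD$--nonvanishing by Lemma \ref{lem:asano}(b). Now fix $x$ and apply Lemma
\ref{lem:asano}(a) in the variable $y$.
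\end{proof}

\begin{LMA}\label{lem:angle}
If $|\omega-1|\leq\kappa\leq1$ then
$|t\omega+p|\geq t|\omega|+p\sqrt{1-\kappa^2}$.
\end{LMA}
\begin{proof}
Let $s=\sqrt{1-\kappa^2}$. The hypothesis gives
$2\re\omega\geq|\omega|^2+s^2\geq2s|\omega|$. Hence
$|t\omega+p|^2=t^2|\omega|^2+2tp\re\omega+p^2\geq(t|\omega|+ps)^2$.
\end{proof}

Together these give a form of Lemma \ref{lem:comp} that tolerates an error in
the coefficient $b$.

\begin{LMA}\label{lem:step}
Let $0<\gamma\leq5/9$, let $a,b,r$ be as in Lemma \textup{\ref{lem:comp}}, and
let $c\in\CC$ satisfy
$$|c|\leq1\qquad\text{and}\qquad|c-b|\leq(3-\gamma)(1-|r|).$$
Then $|t(a+bx)+p\gamma cx|\leq|1+trx|$ for all $x\in\DD$.
\end{LMA}
\begin{proof}
Fix $x\in\DD$, let $s=\sqrt{1-|r|^2}$, and consider the convex set
$$\mathcal{K}:=\{\zeta\in\CC:\ |t(a+bx)+p\zeta|\leq|1+trx|\}.$$
We must show that $\gamma cx\in\mathcal{K}$. By Lemma \ref{lem:comp},
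$bx\in\mathcal{K}$. Since $1+trx=t(1+rx)+p$, Lemma \ref{lem:angle} with
$\omega=1+rx$ and $\kappa=|r|$ shows that $\mathcal{K}$ contains every $\zeta$
with $|\zeta|\leq s$. This finishes the proof if $s\geq\gamma$.

If $s<\gamma$ then $|r|^2>56/81$, so that $|r|>4/5$ and
$$1-|r|=\frac{s^2}{1+|r|}\leq\frac59\,\gamma s.$$
Write $\gamma cx=\gamma\cdot bx+(1-\gamma)\zeta$, where
$\zeta=\gamma(c-b)x/(1-\gamma)$. Both $\gamma/(1-\gamma)$ and
$\gamma(3-\gamma)$ increase on $(0,5/9]$, and so
$$|\zeta|\leq\frac{\gamma}{1-\gamma}\cdot\gamma(3-\gamma)\cdot\frac59\,s
\leq\frac54\cdot\frac{110}{81}\cdot\frac59\,s=\frac{2750}{2916}\,s\leq s.$$
Thus $\gamma cx$ is a convex combination of two points of $\mathcal{K}$.
\end{proof}

From now on $q>1$ and $\gamma:=1/(q-1)$. Rescale the variables by setting
\begin{equation}\label{eq:F}
F(G;\x):=Z(G;\gamma\x)=\sum_{A\subseteq E}P(A)\prod_{C\in\mathcal{C}(A)}
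\bigl(1+\gamma^{|C|-1}\x^{C}\bigr).
\end{equation}
This polynomial is multiaffine, has constant term $1$, and is not affected by
loops. Theorem \ref{thm:main} says that it is $\DD$--nonvanishing when
$\gamma\leq5/9$.

For distinct vertices $u$ and $y$, let $G/uy$ be the graph obtained by
identifying them and keeping every edge. The merged vertex may be called by
either name, and a set of vertices of $G$ also stands for its image in $G/uy$.
Suppose that the edge $e$ has distinct ends $y$ and $v$, and let $G'=G-e$.
Splitting \eqref{eq:F} according to whether $e\in A$ gives the usual
deletion--contraction rule in a field (compare \cite{MM}):
\begin{equation}\label{eq:dc}
F(G;\x)=(1-p_e)\,F(G';\x)+p_e\,F(G'/yv;\x'),
\end{equation}
where $\x'$ takes the value $\gamma x_yx_v$ at the merged vertex and agrees
with $\x$ elsewhere.

Let $B\subseteq V$ be nonempty, and regard $F(G;\x)$ as a polynomial in
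$\{x_v:\ v\in B\}$. We need three of its coefficients, each of which is a
polynomial in $\{x_v:\ v\notin B\}$:\\
(i)\ $D(G,B)$, the constant term;\\
(ii)\ $R_y(G,B)$, the coefficient of the monomial $x_y$, for $y\in B$;\\
(iii)\ $T(G,B)$, the coefficient of the monomial $\x^B$.\\
For distinct $u,y\in B$ let
$$H_{uy}(G,B):=T(G/uy,B)-T(G,B).$$
Contracting the variables $x_u$ and $x_y$ leaves $T(G,B)$ as the top
coefficient, so $H_{uy}$ compares identification of vertices with contraction
of variables.

If $x_u=x_y=0$ then every cluster that meets $\{u,y\}$ has weight $1$ in
\eqref{eq:F}, whether or not $u$ and $y$ are identified. Hence, for distinct
$u,y\in B$ and any $v\in B\smallsetminus\{u,y\}$,
\begin{equation}\label{eq:inv}
D(G/uy,B)=D(G,B)\quad\text{and}\quad R_v(G/uy,B)=R_v(G,B).
\end{equation}

Finally, we use the criterion on which the proof in \cite{LY} is based.

\begin{LMA}\label{lem:crit}
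Let $0<\kappa\leq1$. Suppose that $|R_y(G,\{y\})|\leq|D(G,\{y\})|$ for every
$y\in V$, whenever the variables lie in $\kappa\DD$. Then $F(G;\x)$ is
$\kappa\DD$--nonvanishing.
\end{LMA}
\begin{proof}
Use induction on the number of nonzero coordinates of $\x$, starting from
$F(G;\mathbf{0})=1$. If $x_y\neq0$ then
$F(G;\x)=D(G,\{y\})+x_yR_y(G,\{y\})$. The first term is nonzero by induction,
and the second has strictly smaller modulus.
\end{proof}

\section{Results.}

We begin with Proposition \ref{prop:all}, whose proof shows the induction in
its simplest form.

\begin{proof}[Proof of Proposition \textup{\ref{prop:all}}]
Let $\kappa=(1+\gamma^2)^{-1/2}$, so that
$$\sqrt{1-\kappa^2}=\gamma\kappa=\bigl(1+(q-1)^2\bigr)^{-1/2}.$$
It suffices to verify the hypothesis of Lemma \ref{lem:crit} for all graphs,
which we do by induction on the number of edges. If no edge joins $y$ to
another vertex then $R_y(G,\{y\})=D(G,\{y\})$. Otherwise, let $e$ join $y$ to
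$v\neq y$, and put $G'=G-e$, $p=p_e$ and $t=1-p$. Fix the variables in
$\kappa\DD$.

By induction and Lemma \ref{lem:crit}, $D':=D(G',\{y,v\})$ is nonzero. Also
$D(G',\{y\})=\omega D'$, where $\omega=1+x_vR_v(G',\{y,v\})/D'$. The induction
hypothesis at the vertex $v$, with $x_y=0$, gives $|\omega-1|\leq\kappa$. By
\eqref{eq:dc} and \eqref{eq:inv},
\begin{align*}
D(G,\{y\})&=(t\omega+p)D',\\
R_y(G,\{y\})&=tR_y(G',\{y\})+p\gamma x_vR_y(G'/yv,\{y\}).
\end{align*}
By induction the second line has modulus at most
$(t|\omega|+p\gamma\kappa)|D'|$. Lemma \ref{lem:angle} completes the step.
\end{proof}

This argument cannot reach $\kappa=1$, since $\omega$ may then be almost purely
imaginary and Lemma \ref{lem:angle} gains nothing. To use Lemma \ref{lem:step}
in its place, we carry a bound on $H_{uy}$ through the induction.

\begin{THM}\label{thm:ineq}
Let $q\geq14/5$. Let $G=(V,E)$ be a graph, let $B\subseteq V$, and let
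$u,y\in B$ be distinct. If $x_v\in\DD$ for all $v\notin B$, then
\begin{equation}\label{eq:ineq}
|R_y(G,B)|+\frac{|H_{uy}(G,B)|}{1-\gamma}\leq|D(G,B)|.
\end{equation}
Moreover, $F(G;\x)$ is $\DD$--nonvanishing.
\end{THM}
\begin{proof}
Note that $0<\gamma\leq5/9$. We prove both statements by induction on the
number of edges, the number of vertices being arbitrary.

For a given number of edges, the second statement follows from the first.
Indeed, add an isolated vertex $u$ to $G$ and take $B=\{u,y\}$. Then
\eqref{eq:ineq} gives $|R_y(G,\{y\})|\leq|D(G,\{y\})|$, and Lemma
\ref{lem:crit} applies. So it remains to prove \eqref{eq:ineq} for $G$,
assuming both statements for all graphs with fewer edges. For these smaller
graphs we then also have
\begin{equation}\label{eq:top}
D\neq0\qquad\text{and}\qquad|T|\leq|D|,
\end{equation}
by Lemma \ref{lem:asano}(a).

If no edge joins $y$ to another vertex, then $F(G;\x)=(1+x_y)F(G-y;\x)$, and
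$G/uy$ differs from $G-y$ only by loops. Thus $R_y(G,B)=D(G,B)$ and
$H_{uy}(G,B)=0$, so \eqref{eq:ineq} holds. This includes the basis of the
induction. Otherwise, let $e$ join $y$ to a vertex $v\neq y$, and put $G'=G-e$,
$p=p_e$ and $t=1-p$. If $v\in B$ then \eqref{eq:dc} and \eqref{eq:inv} give
\begin{equation}\label{eq:inB}
D(G,B)=D(G',B)\quad\text{and}\quad R_y(G,B)=tR_y(G',B).
\end{equation}
There are three cases.

\medskip
\emph{Case 1: $v=u$.}
The edge $e$ is a loop of $G/uy$, so $T(G/uy,B)=T(G'/uy,B)$. By \eqref{eq:dc},
$T(G,B)=tT(G',B)+p\gamma T(G'/uy,B)$. Subtracting,
$$H_{uy}(G,B)=tH_{uy}(G',B)+p(1-\gamma)T(G'/uy,B).$$
By \eqref{eq:top} and \eqref{eq:inv}, $|T(G'/uy,B)|\leq|D(G',B)|$. With
\eqref{eq:inB} and the induction hypothesis for $G'$, this bounds the left side
of \eqref{eq:ineq} by $(t+p)|D(G,B)|$.

\medskip
\emph{Case 2: $v\in B\smallsetminus\{u,y\}$.}
Applying \eqref{eq:dc} to $G/uy$ and to $G$ gives
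$$H_{uy}(G,B)=tH_{uy}(G',B)+p\gamma H_{uy}(G'/yv,B).$$
By induction and \eqref{eq:inv},
$|H_{uy}(G'/yv,B)|\leq(1-\gamma)|D(G',B)|$. Hence the left side of
\eqref{eq:ineq} is at most $(t+p\gamma)|D(G,B)|\leq|D(G,B)|$.

\medskip
\emph{Case 3: $v\notin B$.}
Fix a complex number $\eta$ of modulus $1/(1-\gamma)$, and write
$\Phi:=R_y+\eta H_{uy}$. Since the argument of $\eta$ is arbitrary, it suffices
to show that $|\Phi(G,B)|\leq|D(G,B)|$.

Let $B'=B\cup\{v\}$, fix the variables outside $B'$ in $\DD$, and put $x=x_v$.
The number $D':=D(G',B')$ is nonzero by \eqref{eq:top}, and it equals
$D(G'/yv,B)$ by \eqref{eq:inv}. Define numbers $r,a,b,c$, none of which depends
on $x$, by
$$R_v(G',B')=rD',\quad\Phi(G',B)=(a+bx)D',\quad\Phi(G'/yv,B)=cD'.$$
Then $D(G',B)=(1+rx)D'$. Applying \eqref{eq:dc} to $G$ and to $G/uy$ gives
\begin{align*}
D(G,B)&=\bigl(t(1+rx)+p\bigr)D'=(1+trx)D',\\
\Phi(G,B)&=\bigl(t(a+bx)+p\gamma cx\bigr)D'.
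\end{align*}
So we need only check the hypotheses of Lemma \ref{lem:step}. The induction
hypothesis for $(G',B')$ gives $|r|\leq1$. For $(G',B)$ it gives
$|a+bx|\leq|1+rx|$ for all $x\in\DD$, and for $(G'/yv,B)$ it gives $|c|\leq1$.

It remains to bound $c-b$. Let $L$ be the coefficient of the monomial $x_yx_v$
when $F(G';\x)$ is regarded as a polynomial in the variables of $B'$. Then
\begin{align*}
bD'&=L+\eta\bigl(T(G'/uy,B')-T(G',B')\bigr),\\
cD'&=R_y(G'/yv,B')+\eta\bigl(T((G'/uy)/yv,B')-T(G'/yv,B')\bigr).
\end{align*}
Subtracting term by term, we obtain
\begin{equation}\label{eq:diff}
(c-b)D'=H^{0}+\eta H_{yv}(G'/uy,B')-\eta H_{yv}(G',B'),
\end{equation}
where $H^0$ is the value of $H_{yv}(G',\{y,v\})$ when the variables of
$B\smallsetminus\{y\}$ are set to zero.

We apply the induction hypothesis, with $(y,v)$ in the role of $(u,y)$, to each
of the three pairs $(G',\{y,v\})$, $(G'/uy,B')$ and $(G',B')$. In all three
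instances $D=D'$ and $R_v=rD'$. For the first pair this is because the
variables of $B\smallsetminus\{y\}$ are zero, for the second it follows from
\eqref{eq:inv}, and for the third it is the definition. Therefore each of the
three quantities $H$ in \eqref{eq:diff} has modulus at most
$(1-\gamma)(1-|r|)|D'|$. Since $|\eta|(1-\gamma)=1$,
$$|c-b|\leq\bigl((1-\gamma)+1+1\bigr)(1-|r|)=(3-\gamma)(1-|r|).$$
Lemma \ref{lem:step} now gives $|\Phi(G,B)|\leq|D(G,B)|$, and the induction is
complete.
\end{proof}

Theorem \ref{thm:main} follows from the last statement of Theorem
\ref{thm:ineq}, together with \eqref{eq:F} and \eqref{eq:upper}.

We record two consequences, both obtained by standard methods. The first uses
the argument of Yang and Lee \cite{YL}, and says that the pressure is analytic
in the half-plane $\re h>\log(q-1)$ at every temperature.

\begin{CORO}
Let $q\geq14/5$, and let $G_L$ be the box $\{1,\ldots,L\}^d$ in $\ZZ^d$, with a
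common edge probability. Then $L^{-d}\log Z(G_L;z)$ converges locally uniformly
on the disc $|z|<1/(q-1)$ to an analytic function.
\end{CORO}
\begin{proof}
By Theorem \ref{thm:main}, for any graph with $n$ vertices,
\begin{equation}\label{eq:factor}
Z(G;z)=\prod_{i=1}^{n}(1-\xi_iz)\qquad\text{with all }|\xi_i|\leq q-1.
\end{equation}
Hence the functions $L^{-d}\log Z(G_L;z)$, normalized to vanish at $0$, are
analytic and locally uniformly bounded on the disc. For $0\leq z\leq1$ each
cluster has weight between $1$ and $q$, so deleting an edge changes $\log Z$ by
at most $2\log q$. Cutting a large box into smaller boxes of equal size then
shows that the limit exists for these $z$. Vitali's Theorem gives the result.
\end{proof}

The second uses Barvinok's interpolation method \cite{Ba}. It contrasts with
the case of zero field, in which approximation is $\#\mathrm{BIS}$--hard for
$q>2$ by a theorem of Goldberg and Jerrum \cite{GJ}.

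\begin{CORO}
Fix $q\geq14/5$ and $z\in\CC$ with $|z|<1/(q-1)$. Given a simple graph with $n$
vertices, its edge probabilities, and $0<\delta<1/2$, one can deterministically
compute $\log Z(G;z)$ to within $\delta$ using $n^{O(\log(n/\delta))}$
arithmetic operations.
\end{CORO}
\begin{proof}
Let $\theta=(q-1)|z|$. By \eqref{eq:factor}, truncating the Taylor series of
$\log Z(G;z)$ at degree $m$ causes an error of at most
$n\theta^{m+1}/(1-\theta)$, so some $m=O(\log(n/\delta))$ suffices. Newton's
identities give the truncated series from the coefficients of $Z(G;z)$ up to
degree $m$.

Let $t(S,S')$ be the product of $1-p_e$ over the edges between disjoint sets
$S$ and $S'$. Let $Y_w(S)$ be the mean of $w^{\#\mathcal{C}(A)}$ for the
subgraph induced on $S$. The coefficient of $z^j$ in $Z(G;z)$ is the sum of
$t(S,V\smallsetminus S)Y_{q-1}(S)$ over all $S$ of size $j$. For any $v\in S$,
$$Y_w(S)=w\sum_{C:\ v\in C\subseteq S}
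\pi(C)\,t(C,S\smallsetminus C)\,Y_w(S\smallsetminus C),$$
where $\pi(C)$ is the probability that the subgraph induced on $C$ has a single
cluster. Since $Y_1\equiv1$, this recursion determines first $\pi$ and then
$Y_{q-1}$ on all sets of size at most $m$, in $n^{O(m)}$ operations.
\end{proof}

We turn to the counterexamples. The use of generalized theta graphs, and of a
change in the dominant term to force zeros, is taken from Sokal's work on
chromatic roots \cite{So}, which builds on that of Beraha, Kahane and Weiss.

\begin{proof}[Proof of Theorem \textup{\ref{thm:fail}}]
Let $\Theta_k$ consist of two vertices joined by $k$ internally disjoint paths
of length three, with all $p_e=1/7$. Put $w=q-1$ and $\beta=1/6$, and let
$Z_k(z):=(7/6)^{3k}Z(\Theta_k;z)$.

Suppose first that $w\geq2$ is an integer. Then $Z_k$ is a sum over colourings
in which each monochromatic edge has weight $1+\beta$, each other edge has
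weight $1$, and colour $i$ has weight $s_i$, where $s_0=1$ and
$s_1=\cdots=s_w=z$. If the ends of a path have colours $i$ and $j$, then
summing over its two inner vertices gives
\begin{align*}
\lambda_{ij}={}&(1+wz)^2+\beta\bigl(1+wz^2+(s_i+s_j)(1+wz)\bigr)\\
&+\beta^2(s_i^2+s_is_j+s_j^2)+\beta^3\delta_{ij}s_i^2.
\end{align*}
Therefore
\begin{equation}\label{eq:theta}
Z_k(z)=\lambda_{00}^k+2wz\,\lambda_{01}^k+wz^2\lambda_{11}^k
+w(w-1)z^2\lambda_{12}^k.
\end{equation}
Both sides are polynomials in $w$, so \eqref{eq:theta} holds for all real $w$.

At $z=0$ we have $\lambda_{00}=(1+\beta)^3$, $\lambda_{01}=(1+\beta)^2$ and
$\lambda_{11}=\lambda_{12}=1+\beta$. Thus $\lambda_{00}$ has strictly the
largest modulus near the origin. At $w=1$ and $z=\omega:=e^{2\pi i/3}$ the
values are as follows.
$$\begin{array}{c|cccc}
ij & 00 & 01 & 11 & 12\\ \hline
216\lambda_{ij} & 91+252\omega & 216\omega & -91+161\omega & -90+162\omega\\
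|216\lambda_{ij}|^2 & 48853 & 46656 & 48853 & 48924
\end{array}$$
Here $\lambda_{12}$ has strictly the largest modulus. By continuity there is an
$\varepsilon\in(0,1/2)$ such that the same is true at
$z_0=(1-2\varepsilon)\omega$ whenever $|w-1|<\varepsilon$. If also $w\neq1$
then the coefficient of $\lambda_{12}^k$ in \eqref{eq:theta} is nonzero at
$z_0$, and so
\begin{equation}\label{eq:growth}
\lim_{k\to\infty}|Z_k(z_0)|^{1/k}=|\lambda_{12}(z_0)|>|\lambda_{00}(z_0)|.
\end{equation}

Fix such a $w$, and suppose that for infinitely many $k$ the polynomial $Z_k$
has no zero in $(1-\varepsilon)\DD$. For these $k$, take the analytic branch of
$Z_k^{1/k}$ on this disc that is positive at $0$. These functions are uniformly
bounded by \eqref{eq:theta}, and they converge to $\lambda_{00}$ near the
origin. By Vitali's Theorem they converge to $\lambda_{00}$ on the whole disc,
contradicting \eqref{eq:growth}. Hence $Z_k$ has a zero in $(1-\varepsilon)\DD$
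for all large $k$. Finally, $1/(q-1)>1/(1+\varepsilon)>1-\varepsilon$.
\end{proof}

The last term of \eqref{eq:theta} comes from two distinct colours that are both
different from $0$. Its coefficient vanishes at $q=2$, which is how Theorems
\ref{thm:LY} and \ref{thm:fail} can both be true.

\section{Several Fields.}

When $q\geq2$ is an integer, each colour can be given its own field, and a
direct contraction argument is available. We know of no reference for it, but
it is a simple variant of \cite{As,Ru} and may well have been noticed before.

\begin{PROP}\label{prop:int}
Let $q\geq2$ be an integer. For each $v\in V$, let $z_{v,0}=1$ and let
$z_{v,1},\ldots,z_{v,q-1}\in\CC$ satisfy $\sum_{i\geq1}|z_{v,i}|<1$. Then
$$\sum_{\sigma:V\to\{0,\ldots,q-1\}}\ \prod_{e=uv\in E}
\bigl(1-p_e+p_e\delta_{\sigma(u)\sigma(v)}\bigr)
\prod_{v\in V}z_{v,\sigma(v)}\neq0.$$
\end{PROP}
\begin{proof}
The claim is clear for an isolated vertex. For a single edge, call the
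variables at its ends $x_i$ and $y_i$, and put $t=1-p$ and
$s=1+\sum_{i\geq1}x_i$. The polynomial is
$$(ts+p)+\sum_{i\geq1}y_i(ts+px_i),$$
and $ts+p\neq0$ because $\re s>0$. For $i\geq1$ we have
$|s-1-x_i|\leq1-|x_i|$, and so
$$\re\bigl(\bar s(1-x_i)\bigr)\geq1-|x_i|^2-(1-|x_i|)\,|1-x_i|\geq0.$$
It follows that
$$|ts+p|^2-|ts+px_i|^2=2tp\re\bigl(\bar s(1-x_i)\bigr)+p^2(1-|x_i|^2)\geq0,$$
which proves the claim for one edge.

Every graph arises from disjoint edges and isolated vertices by identifying
pairs of vertices. An identification replaces $\sum_{i,j}M_{ij}x_iy_j$ by
$\sum_iM_{ii}x_i$, where the $M_{ij}$ depend on the other variables. Suppose
that the claim holds before the identification. Given $i\geq1$, set
$x_j=y_j=0$ for all $j\notin\{0,i\}$. Lemma \ref{lem:asano}(a) then gives
$|M_{ii}|\leq|M_{00}|$, and $M_{00}\neq0$. Hence $\sum_iM_{ii}x_i\neq0$ when
$\sum_{i\geq1}|x_i|<1$.
\end{proof}

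Taking $z_{v,i}=z_v$ for all $i\geq1$ recovers Theorem \ref{thm:LY} and the
integer cases of Theorem \ref{thm:main}. Theorem \ref{thm:fail} shows that the
conclusion cannot be carried over from the integers to all real $q\geq2$. Thus
the constant $14/5$ in Theorem \ref{thm:main} cannot be replaced by $2$,
although we do not expect it to be the best one.

\begin{thebibliography}{99}

\bibitem{As} T. Asano, \emph{Theorems on the partition functions of the
Heisenberg ferromagnets}, J. Phys. Soc. Japan \textbf{29} (1970), 350--359.

\bibitem{Ba} A. Barvinok, \emph{Combinatorics and Complexity of Partition
Functions}, Springer, Cham, 2016.

\bibitem{CS} S.-C. Chang and R. Shrock, \emph{Some exact results on the Potts
model partition function in a magnetic field}, J. Phys. A \textbf{42} (2009),
385004.

\bibitem{GU} Z. Glumac and K. Uzelac, \emph{The partition function zeros in the
one-dimensional $q$-state Potts model}, J. Phys. A \textbf{27} (1994),
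7709--7717.

\bibitem{GJ} L.A. Goldberg and M. Jerrum, \emph{Approximating the partition
function of the ferromagnetic Potts model}, J. ACM \textbf{59} (2012),
Article 25.

\bibitem{KC1} S.-Y. Kim and R.J. Creswick, \emph{Yang--Lee zeros of the
$Q$-state Potts model in the complex magnetic-field plane}, Phys. Rev. Lett.
\textbf{81} (1998), 2000--2003.

\bibitem{KC2} S.-Y. Kim and R.J. Creswick, \emph{Exact results for the zeros of
the partition function of the Potts model on finite lattices}, Physica A
\textbf{281} (2000), 252--261.

\bibitem{LY} T.D. Lee and C.N. Yang, \emph{Statistical theory of equations of
state and phase transitions. II. Lattice gas and Ising model}, Phys. Rev.
\textbf{87} (1952), 410--419.

\bibitem{MM} L.M. McDonald and I. Moffatt, \emph{On the Potts model partition
function in an external field}, arXiv:1107.2363.

\bibitem{RC} \emph{Random cluster model on locally tree-like graphs for all
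non-negative $q,w$}, preprint (2026), arXiv:2612.19358.

\bibitem{Ru} D. Ruelle, \emph{Extension of the Lee--Yang circle theorem}, Phys.
Rev. Lett. \textbf{26} (1971), 303--304.

\bibitem{So} A.D. Sokal, \emph{Chromatic roots are dense in the whole complex
plane}, Combin. Probab. Comput. \textbf{13} (2004), 221--261.

\bibitem{YL} C.N. Yang and T.D. Lee, \emph{Statistical theory of equations of
state and phase transitions. I. Theory of condensation}, Phys. Rev. \textbf{87}
(1952), 404--409.

\end{thebibliography}

\end{document}
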